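\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\kpcst}{\mbox{$k$-PCST}}
\newcommand{\kmst}{\mbox{$k$-MST}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\AP}{\mathtt{APPROX}}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\size}{size}

\title{A short proof of the $2$-approximation for the\\
$k$-prize-collecting Steiner tree problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-prize-collecting Steiner tree problem asks for a rooted tree on at least $k$ vertices, where one pays for the edges used and for the vertices left out.
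Pedrosa and Rosado gave a $2$-approximation whose guarantee holds even if the penalties of its output are counted twice.
We give a short, self-contained proof of their theorem, with a running time within their bound.
The proof carries a single object, a tree with one extra edge, backwards through the contractions of the Goemans--Williamson algorithm.
This one induction both selects exactly $k$ vertices and bounds their cost.
\end{abstract}

\tableofcontents

\section{Introduction}

A network that cannot afford to reach every vertex may be charged for the vertices it misses, or it may be required to reach a given number of them.
The first rule gives the \emph{prize-collecting Steiner tree} problem (PCST), and the second gives the \emph{$k$-minimum spanning tree} problem (\kmst).

The \emph{$k$-prize-collecting Steiner tree problem} (\kpcst) imposes both rules.
We are given a connected graph $G=(V,E)$, a root $r\in V$, an integer $k\le |V|$, edge costs $c_e\ge0$ and vertex penalties $\pi_v\ge0$.
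A tree $T$ of $G$ is \emph{feasible} if it contains $r$ and has at least $k$ vertices.
We seek a feasible tree minimizing $c(T)+\pi(V\setminus V(T))$, where $c(\cdot)$ and $\pi(\cdot)$ denote sums over edges and over vertices.

\subsection{Related works}

Goemans and Williamson~\cite{GW} obtained factor $2$ for PCST by growing clusters and then pruning the resulting tree.
We use the variant in which the cluster of the root also grows; see~\cite{JMP,FFFP}.
Such algorithms can also be analyzed by tracking residual weights.
This is the local ratio technique~\cite{BBFR}, which Gutner~\cite{Gutner} applied to prize-collecting problems.

Garg~\cite{Garg} obtained factor $2$ for \kmst.
He gives all vertices a common potential, finds a value at which the size of the pruned tree jumps over~$k$, and picks vertices to fill the gap.
Breen et al.~\cite{BMWW}, building on Paul et al.~\cite{PFFSW}, gave a cleaner account in terms of kernels of clusters.
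Recently, Gholami et al.~\cite{GHJMY} reached factor $1.94281$ for \kmst.
They fill the gap with an interpolation lemma, which compares two limiting executions and inserts the vertices of a pruning closure in a special order.

For \kpcst, factors $5$ and $4$ are due to Han et al.~\cite{Han} and to Matsuda and Takahashi~\cite{MT}.
The work closest to ours is that of Pedrosa and Rosado~\cite{PR}, who extended Garg's method to \kpcst.
In time $\calo(|V|^2|E|^2+|V|^4\log^2|V|)$ they find a feasible tree $T$ with $c(T)+2\pi(V\setminus V(T))\le 2\,\mathrm{opt}$, where $\mathrm{opt}$ is the optimal value.

\subsection{Our results}

We reprove the theorem of Pedrosa and Rosado, with the factor $2$ on the penalties, by an algorithm that runs in time $\calo(|V|^3|E|\log|V|)$.
This never exceeds their bound (Theorem~\ref{thm:main}).

The outline is inherited.
The potential is Garg's.
From~\cite{PR} we take the lower bound, the reduction to a smaller graph, and the search that fixes one event at a time, which is a parametric search in the style of Megiddo~\cite{Megiddo}.

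What changes is the long middle part of the earlier proofs.
They compare two complete executions, describe the difference between the pruned trees, run a picking routine on that difference, and then analyze the partly picked tree.
We replace these steps with two local arguments.
Lemma~\ref{lem:twins} looks only at two tied events, and Lemma~\ref{lem:step} undoes a single operation.
No subset paths, kernels or picking order are needed.
Edge costs and penalties are bounded together by one degree count, which also covers potential zero.
The only outside result we use is that the lower envelope of $N$ lines has at most $N$ pieces and can be found in time $\calo(N\log N)$.

\subsection{Algorithm's overview}

We view the growth-phase as a sequence of ever smaller contracted graphs, and the pruning-phase as a way of lifting edge sets back through that sequence.
The \emph{size} of an edge set is the number of vertices it reaches when lifted all the way to $G$.

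At a tie where the size of the output jumps over $k$, the two competing trees may be very different in $G$.
In the contracted graph where the tie occurs, however, the larger tree has just one edge $e$ outside the smaller tree~$T$.
So $T$ has size less than $k$, and $T+e$ has size at least $k$.
We call a tree with such an extra edge a \emph{hook}.

Now we undo the contractions.
Each one either preserves the hook or turns its extra edge into a path of two edges.
In the second case, one of these two edges still carries the size across $k$, and we continue with that edge.
Back in $G$, an edge adds at most one vertex, so we arrive at a tree with exactly $k$ vertices.
The extra edge is affordable because the degrees in a tree add up to two less than twice the number of its vertices.

\subsection{Text organization}

Section~\ref{sec:prelim} defines hooks and proves the degree count.
Section~\ref{sec:gw} describes growth and pruning.
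Section~\ref{sec:threshold} finds a hook whose size crosses $k$, and Section~\ref{sec:solution} turns it into a tree of $G$.
The main theorem is in Section~\ref{sec:approx}, and the quota variant is in Section~\ref{sec:final}.

\section{Definitions and preliminaries}\label{sec:prelim}

Write $n=|V|$ and $m=|E|$.
We may assume that $G$ is simple, and until Section~\ref{sec:alg} we assume $n\ge2$.

A \emph{state} is a partition of $V$ into \emph{clusters}, each marked \emph{live} or \emph{dead}.
We regard it as a multigraph on the clusters, whose edges are the edges of $G$ joining distinct clusters.
Each of these edges has a \emph{residual} $\bar c_e\ge0$, and each cluster has a \emph{residual} $\bar\pi_S\ge0$.
Dead clusters have residual zero.
The \emph{root cluster}, which contains $r$, is live and has residual $\infty$.
There are three \emph{operations} on states.
\begin{itemize}
\item \emph{Grow} by $\Delta\ge0$. Each live cluster loses $\Delta$ from its residual, and each edge loses $\Delta$ for each of its live ends. This is allowed if no residual becomes negative. Its \emph{charge} is $\Delta$ times the number of live clusters.
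\item \emph{Contract} an edge of residual zero. Its ends $A$ and $B$ are replaced with $A\cup B$, which has residual $\bar\pi_A+\bar\pi_B$ and is live if and only if $A$ or $B$ is.
\item \emph{Kill} a live cluster of residual zero, that is, mark it dead.
\end{itemize}

A set $H$ of edges of a state \emph{meets} the root cluster and the ends of its edges.
Let $\out(H)$ be the total residual of the clusters that $H$ does not meet.
A \emph{tree} of the state is an edge set $T$, possibly empty, that forms a tree on the clusters it meets.
It is \emph{pruned} if it has no dead leaf.
Its \emph{value} is $\bar c(T)+2\out(T)$.

\begin{definition}
A \emph{hook} is a pair $(T,e)$, where $T$ is a tree and $e\notin T$ is an edge oriented from a \emph{tail} to a \emph{head}, such that $T$ meets the tail and has no dead leaf except possibly the tail.
Its \emph{value} is $\bar c(T)+\bar c_e+2\out(T)$.
\end{definition}

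The head may or may not be met by $T$.
The next lemma is the degree count of Goemans and Williamson, with its slack spent on $e$.

\begin{lemma}\label{lem:degree}
A growth lowers the value of a hook, or of a pruned tree, by at most twice its charge.
\end{lemma}

\begin{proof}
Consider a hook $(T,e)$.
Suppose that there are $\ell$ live clusters, and that $T$ meets $a$ live and $d$ dead ones.
Let $\varepsilon=1$ if the tail is dead, and $\varepsilon=0$ otherwise.
The degrees in $T$ of the dead clusters add up to at least $2d-\varepsilon$.
So those of the live clusters add up to at most
\[
2(a+d-1)-(2d-\varepsilon)=2a-2+\varepsilon .
\]
The edge $e$ has at most $2-\varepsilon$ live ends.
Hence $\bar c(T)+\bar c_e$ drops by at most $2a\Delta$, while $2\out(T)$ drops by $2(\ell-a)\Delta$.
For a pruned tree, take $\varepsilon=0$ and omit $e$.
\end{proof}

\section{Growth and pruning phases}\label{sec:gw}

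\subsection{Runs of the clustering algorithm}

For a \emph{potential} $\lambda\ge0$, let $\pi^\lambda_v=\pi_v+\lambda$.
In the \emph{initial state}, all clusters are live singletons, $\bar c=c$, and $\bar\pi_{\{v\}}=\pi^\lambda_v$ for $v\ne r$.

The \emph{events} of a state are its edges and its live clusters other than the root cluster.
The \emph{rate} of an edge is the number of its live ends, and the rate of a cluster is $1$.
The \emph{delay} of an event is its residual divided by its rate, or zero if the rate is zero.
An event is \emph{legal} if growing by its delay is allowed and leaves it with residual zero.
To \emph{process} a legal event, perform this growth and then contract or kill the event.
Note that an event of residual zero is always legal, and that an event of positive rate is legal exactly when it has least delay among the events of positive rate.

A \emph{run} with potential $\lambda$ is a sequence of events, each legal in its turn, that leads from the initial state to a state with one cluster.
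The states of a run are those before and after each of its operations.
While there are two or more clusters, the edges leaving the root cluster have positive rate, so some event is legal.
There are $n-1$ contractions, and each of the $2n-1$ clusters is killed at most once.
Thus a run has fewer than $3n$ events, and any legal sequence can be completed to a run in time $\calo(nm)$.

For a given run, let $Y$ be the total charge of its growths, and let $L$ be the root cluster just before the last contraction.
Then $r\in L\subsetneq V$, and $G[L]$ is connected.

\begin{lemma}\label{lem:lower}
If a tree $T^*$ of $G$ contains $r$ and a vertex outside $L$, then $Y\le c(T^*)+\pi^\lambda(V\setminus V(T^*))$.
\end{lemma}

\begin{proof}
In each state, add up the residuals of the edges of the state that belong to $T^*$ and of the clusters disjoint from $V(T^*)$.
This sum starts at the right-hand side and is never negative.
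Contractions and kills do not increase it.
At every growth the root cluster lies in $L$, so no cluster contains all of $V(T^*)$.
Each live cluster is therefore either disjoint from $V(T^*)$ or an end of an edge of $T^*$.
So the growth lowers the sum by at least its charge.
\end{proof}

\subsection{Pruning by lifting}

Let $H$ be any edge set of the state after an operation.
We define its \emph{lift} $H\up$, an edge set of the state before the operation.
For a growth or a kill, $H\up=H$.
Suppose that an edge $f$ is contracted, merging $A$ and $B$ into $S$.
We say that $H$ \emph{needs} $X\in\{A,B\}$ if $H$ meets $S$, and $X$ is live or is an end of an edge of $H$.
Set
\[
H\up=\begin{cases}H+f&\text{if $H$ needs both $A$ and $B$,}\\ H&\text{otherwise.}\end{cases}
\]
If $H$ meets $S$, it needs at least one of $A$ and $B$.
If it needs only $A$, then $B$ is dead and has no edge of $H$.
In that case $A$ has the same mark, residual and edges of $H$ as $S$, and we say that $A$ \emph{replaces} $S$; likewise for $B$.
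In all cases, $H\up$ meets exactly those of $A$ and $B$ that $H$ needs.

\begin{lemma}\label{lem:lift}
Let $T$ be a tree of the state after a contraction or a kill.
Then $T\up$ is a tree of the same value.
Each dead leaf of $T\up$ is a dead leaf of $T$ or replaces one.
\end{lemma}

\begin{proof}
Undoing a kill only turns a dead cluster into a live one.
Consider a contraction as above.
If $T$ does not meet $S$, use $\bar\pi_S=\bar\pi_A+\bar\pi_B$.
If one end of $f$ replaces $S$, the other end, which is not met, has residual zero.
If both ends are needed, $T\up$ arises from $T$ by splitting $S$ into the edge $f$, of residual zero.
A dead end of $f$ then also has an edge of $T$, so it is not a leaf.
\end{proof}

Start with the empty set in the last state of a run and lift it through all operations.
This gives a tree in every state, which we call the \emph{run's tree}.
The run's tree in the initial state is its \emph{output}.
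The \emph{remaining charge} at a state is the total charge of the later growths of the run.
Backward induction with Lemmas~\ref{lem:degree} and~\ref{lem:lift} gives the following.

\begin{corollary}\label{cor:tree}
In every state of a run, the run's tree is pruned and has value at most twice the remaining charge.
\end{corollary}

For an edge set $H$ in a state of a run, lift $H$ through all earlier operations, and let $\size(H)$ be the number of vertices met by the result.
Lifting preserves inclusion, so $\size$ is monotone.
Lifting also ignores residuals.
Hence $\size$ depends only on the earlier events, and the output of a run depends only on its sequence of events, not on $\lambda$.
A run is \emph{small} if its output has fewer than $k$ vertices, and \emph{large} otherwise.

\begin{lemma}\label{lem:large}
The output of a run contains every vertex $v$ with $\pi^\lambda_v>c(E)$.
In particular, every run with potential $c(E)+1$ is large.
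\end{lemma}

\begin{proof}
A growth by $\Delta$ takes at least $\Delta$ from an edge leaving the root cluster, so the amounts $\Delta$ add up to at most $c(E)$.
The cluster containing $v$ loses at most $\Delta$ in a growth and loses nothing in a contraction.
It thus keeps a positive residual and is always live.
By backward induction, the run's tree meets it in every state.
\end{proof}

\section{The threshold-hook}\label{sec:threshold}

\begin{definition}
A hook $(T,e)$ in a state of a run is a \emph{threshold-hook} if
\[
\size(T)<k\le\size(T+e)
\]
and its value is at most twice the remaining charge.
\end{definition}

\subsection{Resolving a tie}

Two tied events can always be brought back to a common state, as in the diamond property of rewriting systems~\cite{Newman}.

\begin{lemma}\label{lem:twins}
Fix a potential and a legal sequence $\tau$, after which the events $\sigma$ and $\sigma'$ are both legal.
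In time $\calo(nm)$ one can construct two runs, called \emph{twins}, that begin with $\tau\sigma$ and $\tau\sigma'$ and have the following property.
If one is small and the other is large, they yield a threshold-hook of the small run.
\end{lemma}

\begin{proof}
If $\sigma=\sigma'$, take the same run twice.
Otherwise we extend $\tau\sigma$ and $\tau\sigma'$ by at most one event each, so that they reach a common state, and complete both with the same events.
The two runs then have the same tree $H$ in the common state.

\smallskip
\textbf{Case 1:} $\sigma$ and $\sigma'$ are parallel edges.
They have the same rate and are both legal, so they have the same delay.
Processing either gives the same state.

\smallskip
\textbf{Case 2:} one event is a cluster $S$, and the other is an edge $f$ joining $S$ to a cluster $N$.
Both rates are positive, so the delays are equal.
If $N$ is live, the sequences $(S,f)$ and $(f)$ reach the same state.
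If $N$ is dead, the sequences $(S,f)$ and $(f,S\cup N)$ do.

\smallskip
In these two cases, suppose that one run is small and the other is large.
Let $T$ and $T'$ be their respective trees in the state reached from $\tau$ by growing by the common delay.
Each of them is either $H$, or $H$ plus the one edge that its run contracts on the way to the common state, and that edge has residual zero.
Since $\size(T)<k\le\size(T')$, monotonicity gives $T'\not\subseteq T$.
So $T'\setminus T$ is a single edge $e$, with $\bar c_e=0$, and $\size(T+e)\ge k$.
The path in $T'$ from the root cluster to $e$ lies in $T$, so $T$ meets an end of $e$, which we take as the tail.
By Corollary~\ref{cor:tree}, $(T,e)$ is a threshold-hook.

\smallskip
\textbf{Case 3:} any other pair.
Each event is still an event after the other is processed, and we claim that $(\sigma,\sigma')$ and $(\sigma',\sigma)$ are legal and reach the same state.
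If the delays are equal, both residuals are zero after the first growth, and the claim is clear.
If they differ, one event is an edge of residual zero between two dead clusters, and contracting it commutes with growing.

We show that the two runs have the same output, so nothing more is required.
The two lifts do not affect each other unless the events are edges with a common end, say $f$ joining $A$ to $B$ and $g$ joining $B$ to $C$.
If $H$ does not meet $A\cup B\cup C$, neither edge is added.
Otherwise, call each of $A,B,C$ \emph{marked for use} if it is live or an end of an edge of $H$.
Suppose that $f$ is contracted first.
Lifting adds $g$ exactly when $C$ and at least one of $A,B$ are marked for use.
It then adds $f$ exactly when $A$ and at least one of $B,C$ are.
This rule is symmetric, so the other order gives the same tree.
\end{proof}

\subsection{Computing a threshold-hook}

\begin{lemma}\label{lem:search}
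Given a small run and a large run, one can find a run with a threshold-hook in time $\calo(n^2m\log n)$.
\end{lemma}

\begin{proof}
We maintain two runs $R$ and $R'$, one small and one large in either order, with potentials $a\le b$ and a common prefix $\tau$.
Initially $\tau$ is empty.
The outputs differ, so $\tau$ is not a whole run.
Each round either finds a threshold-hook or lengthens $\tau$, so there are fewer than $3n$ rounds.

Along $\tau$, the clusters, marks and rates do not depend on $\lambda$.
By induction, all delays and finite residuals are affine functions of $\lambda$.
The legality of $\tau$ is thus a system of linear equations and inequalities in $\lambda$.
It holds at $a$ and at $b$, and hence on $[a,b]$.

In the state after $\tau$, compute the lower envelope of the delays of the events of positive rate.
This gives points $a=\lambda_0\le\dots\le\lambda_q=b$, with $1\le q\le m+n$, and events $\sigma_1,\dots,\sigma_q$ such that $\sigma_j$ is legal throughout $[\lambda_{j-1},\lambda_j]$.
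Let $\sigma_0$ and $\sigma_{q+1}$ be the events that follow $\tau$ in $R$ and in $R'$.
For $0\le j\le q$, both $\sigma_j$ and $\sigma_{j+1}$ are legal at potential $\lambda_j$.
Let $R_j$ and $R'_j$ be the twins at this potential that begin with $\tau\sigma_j$ and $\tau\sigma_{j+1}$.
In the list
\[
R,\ R_0,R'_0,\ R_1,R'_1,\ \dots,\ R_q,R'_q,\ R',
\]
any two neighbors are twins or share a prefix $\tau\sigma_j$.
One end of the list is small and the other is large, so bisection finds two neighbors of which one is small and one is large.
If they are twins, Lemma~\ref{lem:twins} gives a threshold-hook.
Otherwise they are the runs for the next round.

A round computes one envelope and only the $\calo(\log n)$ runs that the bisection inspects.
It therefore takes time $\calo(nm\log n)$.
\end{proof}

\section{Finding a solution with a threshold-hook}\label{sec:solution}

The next lemma does the work of the picking routine and of its analysis.

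\begin{lemma}\label{lem:step}
Given a threshold-hook in the state after an operation of a run, one can find a threshold-hook in the state before it.
\end{lemma}

\begin{proof}
Let $(T,e)$ be the given hook.
For a kill, keep the same pair.
For a growth, keep it too: by Lemma~\ref{lem:degree}, undoing the growth raises the value by at most twice the increase in the remaining charge.

Suppose that $f$ is contracted, merging $A$ and $B$ into $S$, and let $U=T\up$.
The set $(T+e)\up$ contains $U+e$, and the only further edge it can have is $f$.
By the definition of size,
\begin{equation}\label{eq:cross}
\size(U)<k\le\size\bigl((T+e)\up\bigr).
\end{equation}

\smallskip
\textbf{Case 1:} $(T+e)\up=U+e$.
We check that $(U,e)$ is a hook.
If the tail of $e$ was not $S$, this follows from Lemma~\ref{lem:lift}.
If the tail was $S$ and $f\in U$, then $U$ meets both $A$ and $B$ and has no dead leaf.
If the tail was $S$ and $f\notin U$, then the same end of $f$ replaces $S$ in $T$ and in $T+e$, and it is the new tail.
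The value is unchanged, so by~\eqref{eq:cross} $(U,e)$ is a threshold-hook.

\smallskip
\textbf{Case 2:} $(T+e)\up=U+e+f$ with $f\notin U$.
Here $T+e$ needs both ends of $f$, while $T$ does not.
So $e$ has an end in $S$, say in $B$.
Moreover, $T$ does not need $B$: either $T$ does not meet $S$, or $B$ is the only cluster that $e$ can have made needed.
Hence $U$ does not meet $B$.

If $S$ was the head of $e$, let $(g,h)=(e,f)$.
If $S$ was the tail, then $A$ replaces $S$ in $T$, and we let $(g,h)=(f,e)$.
Either way, $g$ leads to $B$ from the old tail or its replacement, and $h$ leaves $B$.
By Lemma~\ref{lem:lift}, $(U,g)$ is a hook.
The set $U+g$ is a tree whose only possible dead leaf is $B$, so $(U+g,h)$ is a hook as well.
Since $\bar c_f=0$, neither has a larger value than $(T,e)$.
By~\eqref{eq:cross}, the first is a threshold-hook if $\size(U+g)\ge k$, and the second is one otherwise.
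\end{proof}

\section{The \texorpdfstring{$2$}{2}-approximation}\label{sec:approx}

\subsection{Bounding the cost of the tree}

\begin{lemma}\label{lem:reduce}
In time $\calo(n^2m\log n)$ one can find a feasible tree $T$ and a set $L$, with $r\in L\subsetneq V$ and $G[L]$ connected, such that every feasible tree $T^*$ either has $V(T^*)\subseteq L$ or satisfies
\begin{equation}\label{eq:goal}
c(T)+2\pi(V\setminus V(T))\le 2\bigl(c(T^*)+\pi(V\setminus V(T^*))\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Compute a run with potential $0$.
If it is large, return its output and its set $L$.
The claim then follows from Corollary~\ref{cor:tree} and Lemma~\ref{lem:lower}.

Otherwise, Lemmas~\ref{lem:large} and~\ref{lem:search} give a run, with some potential $\lambda$, that has a threshold-hook.
Apply Lemma~\ref{lem:step} until we have a threshold-hook $(U,e)$ in the initial state.
This takes $\calo(n)$ size computations, each in time $\calo(n^2)$.
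In the initial state the size of an edge set is the number of vertices it meets, so $|V(U)|<k\le|V(U+e)|$.
The head of $e$ is therefore outside $U$, and $T=U+e$ is a feasible tree.
Return $T$ and the set $L$ of this run.
If $V(T^*)\not\subseteq L$, the bound on the value of the hook and Lemma~\ref{lem:lower} give
\[
c(T)+2\pi^\lambda(V\setminus V(U))\le 2Y\le 2\bigl(c(T^*)+\pi^\lambda(V\setminus V(T^*))\bigr).
\]
Since $|V(U)|<k\le|V(T^*)|$, the potential contributes at least as much to the left side as to the right, and we may drop it from both.
As $V(U)\subseteq V(T)$, inequality~\eqref{eq:goal} follows.
\end{proof}

\subsection{The approximation algorithm}\label{sec:alg}

Algorithm~\ref{alg:approx} handles the remaining possibility by recursion, with the same root and the same $k$.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\caption{$\AP(G)$}\label{alg:approx}
\lIf{$V=\{r\}$}{\Return{the tree consisting of $r$}}
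Compute $T$ and $L$ by Lemma~\ref{lem:reduce}\;
\lIf{$|L|<k$}{\Return{$T$}}
Let $T'\gets\AP(G[L])$\;
\Return{a tree $X\in\{T,T'\}$ minimizing $c(X)+2\pi(V\setminus V(X))$}\;
\end{algorithm}

\begin{theorem}\label{thm:main}
$\AP$ returns a feasible tree $T$ such that
\[
c(T)+2\pi(V\setminus V(T))\le 2\bigl(c(T^*)+\pi(V\setminus V(T^*))\bigr)
\]
for every feasible tree $T^*$, and in particular for an optimal one.
Its running time is $\calo(n^3m\log n)$, which is $\calo(n^2m^2+n^4\log^2n)$.
\end{theorem}

\begin{proof}
We use induction on $n$; the case $n=1$ is trivial.
If $V(T^*)\not\subseteq L$, the tree of Lemma~\ref{lem:reduce} satisfies the inequality.
Otherwise $|L|\ge k$, and $T^*$ is feasible in $G[L]$.
By induction,
\[
c(T')+2\pi(L\setminus V(T'))\le 2\bigl(c(T^*)+\pi(L\setminus V(T^*))\bigr).
\]
Adding $2\pi(V\setminus L)$ to both sides shows that $T'$ satisfies the inequality in $G$.
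The algorithm returns the candidate with the smaller left side.

There are at most $n$ calls, each taking $\calo(n^2m\log n)$ steps, and $2n^3m\log n\le n^2m^2+n^4\log^2n$.
The numbers involved have polynomial length.
Indeed, scale the input to integers.
An event changes each affine function in Lemma~\ref{lem:search} by a bounded number of additions, subtractions and halvings, so the coefficients gain only $\calo(n)$ bits along a run.
Each potential used is $0$, $c(E)+1$, or the crossing point of two such functions.
\end{proof}

\section{Final remarks}\label{sec:final}

The proof never uses that the tree has exactly $k$ vertices.
It uses only that $U$ is below the threshold and $U+e$ is not.
For this reason it also covers the quota variant of~\cite{JMP,PR}, with no need to make copies of vertices.

In that variant, vertices have non-negative integer weights $w_v$, and a feasible tree must have weight at least a given $Q\le w(V)$.
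Put $\pi^\lambda_v=\pi_v+\lambda w_v$, measure all sizes by weight, and replace $k$ with $Q$.
By Lemma~\ref{lem:large}, a run with potential $c(E)+1$ collects every vertex of positive weight, and so it is large.
In Lemma~\ref{lem:reduce} the potential can be dropped because $w(V(U))<Q\le w(V(T^*))$.
Everything else is unchanged, including the guarantee and the number of steps.

\end{document}
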